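# A short proof that the geometric Kodaira dimension is monotone, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neofytidis and Zhang proved that if there is a map of non-zero degree $M\to N$ between closed oriented geometric 5-manifolds, then $\kappa^g(M)\ge\kappa^g(N)$. Their proof is a case analysis over the classification of 5-dimensional geometries. We give a short proof that uses no classification and works in every dimension. For an aspherical geometric manifold, $2\kappa^g$ is the dimension of the base of a canonical fibration of a finite cover. A map of non-zero degree can be homotoped to preserve these fibrations, and it must remain surjective.

## 1. Introduction

A *geometric manifold* is a closed connected manifold $M=\Gamma\backslash X$, where $X$ is a simply connected homogeneous Riemannian manifold and $\Gamma$ is a discrete group of isometries acting freely. This includes all closed manifolds modelled on Thurston geometries.

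### Previous results

Zhang [Z] defined a Kodaira dimension for 3-manifolds and for geometric 4-manifolds. He proved that in dimension three it is monotone under maps of non-zero degree. Neofytidis [N1] proved this for geometric 4-manifolds. Neofytidis and Zhang then gave an axiomatic definition of a geometric Kodaira dimension $\kappa^g$, recalled in §4, and proved the following.

**Theorem** ([NZ, Theorem 1.1]). *Let $M$ and $N$ be closed oriented geometric 5-manifolds. If there is a map $M\to N$ of non-zero degree, then $\kappa^g(M)\ge\kappa^g(N)$.*

Their proof goes through Geng's list [G1] of more than fifty geometries and families. In different cases it uses:

- positivity of the simplicial volume of locally symmetric spaces;
- Thom's realisation theorem;
- the theory of groups infinite-index presentable by products;
- recognition theorems for Poincaré duality groups of dimensions two and three.

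The later survey [N2] also treats dimensions at most five by way of the classification. I know of no other proof, and of no version in higher dimensions.

### What is new

Write $X=G/K$, where $G$ is the identity component of $\mathrm{Isom}(X)$ and $K$ is a point stabiliser. The group $K$ is compact, and $G$ has finite index in $\mathrm{Isom}(X)$.

Let $R$ be the solvable radical of $G$, and let $C$ be the product of the compact simple factors of $G/R$. Let $Z$ be the centre of $\tilde S=(G/R)/C$, which is discrete. We obtain a surjection
$$p\colon G\longrightarrow G/R\longrightarrow \tilde S\longrightarrow S=\tilde S/Z .$$
The group $S$ is connected and semisimple, with trivial centre and no compact factors. Choose a maximal compact subgroup $L\subset S$ containing $p(K)$. Then $Y=S/L$ is a symmetric space of non-compact type, or a point. Define
$$k(M)=\begin{cases}\frac12\dim Y&\text{if $X$ is contractible,}\\ -\infty&\text{otherwise.}\end{cases}$$

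**Theorem A.** *Let $M$ and $N$ be closed oriented geometric manifolds of the same dimension $n$. If there is a map $M\to N$ of non-zero degree, then $k(M)\ge k(N)$.*

In §4 we show that $k=\kappa^g$, so the theorem of Neofytidis and Zhang is the case $n=5$. The proof of Theorem A uses none of the tools listed above and no result of [NZ]. It also covers a family of closed 5-manifolds that the earlier case analysis omits (§5). The results of [NZ] on Kähler manifolds are independent of this theorem and are not discussed here.

### Credit for the ingredients

The fibration in Lemma 1 is classical and rests on Auslander's work [A]. See [G2] for the history. How [H] used this fibration to determine which locally homogeneous manifolds have positive simplicial volume. We prove the lemma for completeness.

Killing the fibre group to obtain a map between bases is a familiar device for circle bundles; see [N1, Lemma 5.1] and [NZ, §3]. Step 1 of our proof is a uniform version of Case I of [NZ]. The new point is that, for this one fibration, comparing the *dimensions* of the bases settles all the other cases at once.

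## 2. The canonical fibration

We use four textbook theorems. We regard $S$ as a linear group through its adjoint representation.

- **Cartan–Iwasawa–Malcev** [Ho, Ch. XV]. Every compact subgroup of a connected Lie group $G$ lies in a maximal compact subgroup $K_1$. The group $K_1$ is connected, and $G/K_1$ is diffeomorphic to a Euclidean space.
- **Selberg** [R, Ch. VI]. A finitely generated linear group over $\mathbb R$ has a torsion-free subgroup of finite index.
- **Auslander** [R, Theorem 8.24]. If $\Gamma$ is a discrete subgroup of a connected Lie group $G$ with radical $R$, then the closure of its image in $G/R$ has solvable identity component.
- **Borel density** [R, Ch. V]. For $S$ as above, a closed subgroup $H\subset S$ is Zariski dense if $S/H$ has a finite invariant measure.

We also need an elementary observation.

> $(*)$ *Let $\Lambda\subset S$ be a Zariski dense subgroup. If a virtually solvable subgroup $U\subset S$ is normalised by a finite-index subgroup of $\Lambda$, then $U$ is trivial.*

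Indeed, the finite-index subgroup is still Zariski dense, because $S$ is connected. So the Zariski closure of $U$ in $S$ is normal in $S$, and it is virtually solvable. Its Lie algebra is a solvable ideal, hence zero. The closure is therefore discrete and normal, hence central, hence trivial.

Call $M=\Gamma\backslash X$ *good* if $\Gamma\subset G$ and $\Lambda=p(\Gamma)$ is torsion-free. By Selberg's lemma, every geometric manifold has a good finite cover. Finite covers of good manifolds are good. Passing to a finite cover does not change $k$.

**Lemma 1.** *Let $M$ be good. Then $\Lambda$ is Zariski dense and discrete in $S$, and $V=\Gamma\cap\ker p$ is virtually solvable. The map $G/K\to S/L$ descends to a smooth fibre bundle*
$$q\colon M\longrightarrow B=\Lambda\backslash Y$$
*over a closed aspherical manifold, and $q$ induces $p\colon\Gamma\to\Lambda$ on fundamental groups.*

*Proof.* The group $\Gamma$ is a cocompact lattice in $G$. The finite invariant measure on $G/\Gamma$ pushes forward to $S/\overline\Lambda$. By Borel's theorem $\overline\Lambda$ is Zariski dense, and hence so is $\Lambda$.

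Let $D$ be the closure of the image of $\Gamma$ in $G/R$. By Auslander's theorem its identity component $D^0$ is solvable. The image of $D^0$ in $S$ is normalised by $\Lambda$, so it is trivial by $(*)$. Since $Z$ is discrete, $D^0\subset C$.

Thus the compact group $D\cap C$ is virtually solvable. The group $V$ is an iterated extension of subgroups of $R$, $D\cap C$ and $Z$, so it is virtually solvable too.

The image $\Delta$ of $D$ in $\tilde S$ is closed because $C$ is compact, and countable because $D^0\subset C$. So $\Delta$ is discrete and equals the image of $\Gamma$. The closure $E$ of $\Delta Z$ normalises the discrete group $\Delta$, so $E^0$ centralises $\Delta$. By Zariski density, the image of $E^0$ in $S$ is central, hence trivial. Therefore $E$ is discrete, and so is $\Lambda=\Delta Z/Z$.

Being discrete and torsion-free, $\Lambda$ acts freely and properly on the contractible manifold $Y$. The equivariant surjective submersion $X\to Y$ descends to a surjective submersion $q\colon M\to B$. Since $M$ is compact, $q$ is a fibre bundle by Ehresmann's theorem. ∎

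## 3. Proof of Theorem A

Let $f\colon M\to N$ have non-zero degree. We mark the objects attached to $N$ with primes. If $k(N)=-\infty$ there is nothing to prove, so assume that $N$ is aspherical.

Choose a good finite cover $\hat N$ of $N$. Then choose a good finite cover of $M$ whose fundamental group lies in the finite-index subgroup $f_*^{-1}(\pi_1\hat N)$. The map $f$ lifts to a map of non-zero degree between these covers. So we may assume that $M$ and $N$ are good.

**Step 1: $X$ is contractible.** Since $N$ is aspherical, $f$ factors up to homotopy through the classifying space of $\Gamma$. Hence $H_n(\Gamma;\mathbb Q)\neq0$.

Let $K_1\supset K$ be a maximal compact subgroup of $G$. The group $\Gamma$ acts properly on the contractible manifold $G/K_1$, so its rational homology is that of the orbifold $\Gamma\backslash G/K_1$. It follows that
$$\dim G/K_1\ge n=\dim G/K.$$
As $K_1$ is connected, $K=K_1$. So $X$ is contractible.

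**Step 2: $\dim B\ge\dim B'$.** Since $\deg f\ne0$, the subgroup $f_*(\Gamma)$ has finite index in $\Gamma'$. So the virtually solvable group $p'f_*(V)$ is normalised by the finite-index subgroup $p'f_*(\Gamma)$ of $\Lambda'$. By $(*)$ it is trivial.

Thus $p'f_*$ factors through $\Gamma/V=\pi_1B$. Because $B'$ is aspherical, there is a smooth map $g\colon B\to B'$ with $q'f\simeq gq$. By the homotopy lifting property of $q'$, the map $f$ is homotopic to a map $f_1$ with
$$q'\circ f_1=g\circ q .$$
The map $f_1$ has non-zero degree, so it is surjective. Hence $g$ is surjective, and Sard's theorem gives $\dim B\ge\dim B'$.

The two steps give $k(M)=\frac12\dim B\ge\frac12\dim B'=k(N)$. ∎

## 4. The invariant $k$ is $\kappa^g$

We check this in two independent ways, either of which suffices. The first compares $k$ with the explicit values of $\kappa^g$ in dimension five. The second starts from the axioms and needs no classification.

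### 4.1. From the values in dimension five

The table lists the 5-dimensional geometries, grouped by the value of $\kappa^g$ assigned to them in [NZ, §2.2 and §2.3.3]. The space $Y$ is read off from the non-compact simple factors of the groups $G$ in [G1, Theorem 1.1].

| Geometry $X$ | $Y$ | $\kappa^g$ |
|---|---|---|
| $S^5$, $SU(3)/SO(3)$, $S^2\times\mathbb X^3$, $S^3\times\mathbb X^2$, $S^4\times\mathbb R$, $\mathbb{CP}^2\times\mathbb R$, $Nil^3\times_{\mathbb R}S^3$, $\widetilde{SL_2}\times_\alpha S^3$, $L(a,1)\times_{S^1}L(b,1)$, $T^1(\mathbb H^3)$ | not needed | $-\infty$ |
| the solvable geometries | point | $0$ |
| $\mathbb H^2\times\mathbb R^3$, $\mathbb H^2\times Nil^3$, $\mathbb H^2\times Sol^3$, $\mathbb R^2\times\widetilde{SL_2}$, $\mathbb R^2\rtimes\widetilde{SL_2}$, $Nil^3\times_{\mathbb R}\widetilde{SL_2}$, $\mathbb F^4\times\mathbb R$, $\mathbb F^5_0$, $\mathbb F^5_1$, $T^1(\mathbb R^{1,2})$ | $\mathbb H^2$ | $1$ |
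| $\mathbb H^3\times\mathbb R^2$ | $\mathbb H^3$ | $3/2$ |
| $\mathbb H^2\times\mathbb H^2\times\mathbb R$, $\mathbb H^2\times\widetilde{SL_2}$, $\widetilde{SL_2}\times_\alpha\widetilde{SL_2}$ | $\mathbb H^2\times\mathbb H^2$ | $2$ |
| $\mathbb H^4\times\mathbb R$ | $\mathbb H^4$ | $2$ |
| $\mathbb H^2(\mathbb C)\times\mathbb R$, $\widetilde{U(2,1)/U(2)}$ | $\mathbb H^2(\mathbb C)$ | $2$ |
| $\mathbb H^5$, $SL(3,\mathbb R)/SO(3)$, $\mathbb H^3\times\mathbb H^2$ | $X$ | $5/2$ |

Each space in the first row has the homotopy type of a closed manifold of positive dimension, so it is not contractible. In every other row, $X$ is diffeomorphic to $\mathbb R^5$ and $\kappa^g=\frac12\dim Y$. Hence $k=\kappa^g$, and Theorem A gives [NZ, Theorem 1.1].

### 4.2. From the axioms

The axioms of [NZ, §2.1] prescribe $\kappa^g$ on three types of closed manifold $W$, which we call *basic*:

- $\kappa^g(W)=-\infty$ if $W$ is modelled on a compact geometry of positive dimension;
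- $\kappa^g(W)=0$ if $W$ is solvable or a point;
- $\kappa^g(W)=\frac12\dim W$ if $W$ is irreducible locally symmetric of non-compact type.

For other manifolds, $\kappa^g$ is the supremum of $\kappa^g(F)+\kappa^g(P)$ over fibrations with basic fibre $F$ and basic base $P$.

To make this precise in all dimensions, we use the following conventions. Section 4.1 does not depend on them.

1. *Solvable* means geometric and aspherical, with virtually solvable fundamental group.
2. A *fibration* of $M$, or of its geometry, means a fibre bundle structure on a finite cover of $M$. We set $\sup\emptyset=-\infty$.
3. Reducible locally symmetric manifolds of non-compact type also count as basic, with value half their dimension. They are finitely covered by products of irreducible ones, so this is the value obtained by iterating the rule.

**Proposition 2.** *The invariant $k$ takes the prescribed values on basic manifolds. For every geometric manifold $M$,*
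$$k(M)=\sup\,\{k(F)+k(P)\},$$
*where the supremum is over bundles $F\to\hat M\to P$ with $\hat M$ a finite cover of $M$ and with $F$, $P$ basic. Hence $k=\kappa^g$.*

*Proof.* A compact $X$ of positive dimension is not contractible. If $M$ is good and solvable, then $\Lambda$ is trivial by $(*)$. Since $\Lambda$ is Zariski dense, $S$ is trivial as well. If $X$ is symmetric of non-compact type, then $G=S$ and $X=Y$. This proves the first statement.

If $M$ is not aspherical, then in any such bundle $F$ or $P$ is not aspherical. Both sides of the formula are then $-\infty$. So let $M$ be aspherical.

Consider the bundle $q$ of Lemma 1 on a good cover of $M$. By the homotopy exact sequence, its fibre $F_0$ is connected and aspherical, with fundamental group $V$. The universal cover of $F_0$ is a fibre of $X\to Y$, namely the homogeneous space $p^{-1}(L)/K$. So $F_0$ is solvable, and $k(F_0)+k(B)=k(M)$. Thus the value $k(M)$ is attained. Writing $\operatorname{cd}$ for cohomological dimension, we also have
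$$\operatorname{cd}V=\dim F_0=\dim M-2k(M).$$

Now let $F\to\hat M\to P$ be any bundle with $F$ and $P$ basic and aspherical. After passing to finite covers of all three, we may assume that $\hat M$ is good. Let $V$ be its subgroup from Lemma 1.

If $W$ is basic and aspherical, and $U$ is a virtually solvable normal subgroup of $\pi_1W$, then
$$\operatorname{cd}U\le\dim W-2k(W).$$
This is clear when $W$ is solvable. When $W$ is locally symmetric, $(*)$ shows that $U$ meets the identity component of the isometry group trivially. Then $U$ is finite and torsion-free, hence trivial.

Apply this bound to $V\cap\pi_1F$ and to the image $V_P$ of $V$ in $\pi_1P$. Cohomological dimension is subadditive in extensions [B, VIII.2.4], so
$$\dim M-2k(M)=\operatorname{cd}V\le\operatorname{cd}(V\cap\pi_1F)+\operatorname{cd}V_P\le\dim M-2k(F)-2k(P).$$
Therefore $k(F)+k(P)\le k(M)$. ∎

## 5. A case omitted from the earlier proof

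In [NZ, §2.3.3] the geometry
$$T^1(\mathbb R^{1,2})=\bigl(\mathbb R^3\rtimes SO(1,2)^0\bigr)/SO(2)$$
is listed as having no compact quotients, and it does not appear in the case analysis. In fact it has compact quotients.

The form $Q=3x^2-y^2-z^2$ has no non-trivial rational zero, by descent modulo $3$. Hence $SO(Q,\mathbb Z)$ is a cocompact lattice in $SO(Q,\mathbb R)\cong SO(1,2)$, by Godement's criterion [M, §5.3]. Let $\Lambda$ be a torsion-free subgroup of finite index that lies in the identity component. Then $\mathbb Z^3\rtimes\Lambda$ is a torsion-free cocompact lattice in $\mathbb R^3\rtimes SO(Q,\mathbb R)^0$.

The resulting closed oriented 5-manifold is a $T^3$-bundle over a closed hyperbolic surface, and it has $\kappa^g=1$. Theorem A applies to it like any other geometric manifold.

## References

[A] L. Auslander, *On radicals of discrete subgroups of Lie groups*, Amer. J. Math. 85 (1963), 145–150.

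[B] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[G1] A. Geng, *5-dimensional geometries I: the general classification*, arXiv:1605.07545.

[G2] A. Geng, *When are radicals of Lie groups lattice-hereditary?*, New York J. Math. 21 (2015), 321–331.

[Ho] G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.

[H] P. How, *Simplicial volume of closed locally homogeneous Riemannian manifolds*, arXiv:2211.09177.

[M] D. W. Morris, *Introduction to Arithmetic Groups*, Deductive Press, 2015.

[N1] C. Neofytidis, *Ordering Thurston's geometries by maps of non-zero degree*, J. Topol. Anal. 10 (2018); arXiv:1607.03058.

[N2] C. Neofytidis, *Geometric structures in topology, geometry, global analysis and dynamics*, in: In the Tradition of Thurston III, Springer, 2024; arXiv:2211.06803.

[NZ] C. Neofytidis and W. Zhang, *Geometric structures, the Gromov order, Kodaira dimensions and simplicial volume*, Pacific J. Math. 315 (2021); arXiv:2008.00592. All references are to the arXiv text.

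[R] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Z] W. Zhang, *Geometric structures, Gromov norm and Kodaira dimensions*, Adv. Math. 308 (2017); arXiv:1404.4231.
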